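\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Sph}{\mathbb S^2}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\dS}{d_{\mathbb S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sier}{Sierpi\'nski }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs of the topological descriptions of certain Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charney, Cordes and Sisto showed that the Morse boundary of a cusped hyperbolic $3$-manifold group is an $\omega$-\sier curve, and gave a criterion for a Morse boundary to be an $\omega$-Cantor space. We give simpler proofs of both theorems. The main new step obtains the required \sier curves as images of round ones under an infinite composition of radial maps of the sphere. It replaces the theory of quasi-arcs by an elementary estimate, and it works in every dimension.
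\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\partial_MG$ of a finitely generated group collects the geodesic rays that behave like rays in a hyperbolic space. It was defined in \cite{CS,Cor} and is a quasi-isometry invariant. Its topology is a direct limit of compact strata, which are usually hard to identify. Charney, Cordes and Sisto \cite{CCS} saw that the limit can be identified anyway, by fitting Cantor spaces or \sier curves between the strata. In this way they gave the first complete descriptions of non-compact Morse boundaries.

We keep their strategy and simplify the construction of the intermediate spaces, which is where the difficulty lies. The three results stated below are theirs \cite[Theorems 1.4, 1.1 and 1.5]{CCS}.

\subsection*{Cantor spaces and right-angled Artin groups}
An $\omega$-Cantor space is a direct limit of a sequence of Cantor spaces, each with empty interior in the next. Up to homeomorphism there is only one.

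\begin{theorem}\label{thm:cantor}
Let $G$ be a finitely generated group whose Morse boundary is totally disconnected, is $\sigma$-compact, and contains a Cantor space. If $G$ is hyperbolic, then $\partial_MG$ is a Cantor space and $G$ is virtually free. Otherwise $\partial_MG$ is an $\omega$-Cantor space.
\end{theorem}

\begin{cor}\label{cor:raag}
The Morse boundary of the right-angled Artin group of a finite graph is exactly one of the following: the empty set, two points, a Cantor space, an $\omega$-Cantor space.
\end{cor}

As in \cite{CCS}, we enlarge a stratum by adding translates of a fixed set. A single lemma on Gromov products, applied once to a pair of points and once to a Cantor space, gives all that is needed. In particular we do not use the results on boundary dynamics from \cite{Liu}. The applications to graphs of groups in \cite[Section 4.3]{CCS} consist of checking the hypotheses of Theorem \ref{thm:cantor}, and we do not repeat them.

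The original proof takes for granted that a $\sigma$-compact Morse boundary is the direct limit, and not only the union, of countably many strata. This was recently proved by Abbott and Zbinden \cite{AZ}. It is not needed for Artin groups or for cusped manifolds, but we include a short proof to make Theorem \ref{thm:cantor} self-contained.

\subsection*{\sier curves and cusped hyperbolic manifolds}
An $\omega$-\sier curve is a direct limit of a sequence of \sier curves in which the peripheral circles of each term miss those of the next. Again there is only one.

\begin{theorem}\label{thm:sier}
If $G$ is the fundamental group of a non-compact hyperbolic $3$-manifold of finite volume, then $\partial_MG$ is an $\omega$-\sier curve.
\end{theorem}

Here a stratum is essentially the sphere $\Sph=\partial\HH$ with the shadows of a family of horoballs removed. The shadows overlap, and the problem is to enclose them in disjoint discs that are not much larger. In \cite{CCS} the boundary of each disc is built by detouring two arcs at every scale, as in \cite{MS}. Mackay's results on quasi-arcs \cite{Mac} are used to straighten the arcs after each step and to show that the limits are arcs. A circle is then extracted from the two limits and shown to be essential.

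We move the whole sphere instead. We keep a family of disjoint round discs, and for each shadow we inflate a tiny piece of one disc until it covers the shadow. The $k$th step moves points by $O(4^{-k})$ and shrinks distances by a factor of at most $2$. The limit is therefore a homeomorphism, and the images of the round discs are disjoint discs with nothing further to check. This is Proposition \ref{prop:inflate}. We also compare strata with shadows by direct computation in $\HH$, with no use of $\mathrm{CAT}(0)$ geometry or contracting geodesics. The only fact about Morse boundaries in our proof of Theorem \ref{thm:sier} is their quasi-isometry invariance.

The detouring method is tied to arcs, and \cite{CCS} asks what happens in higher dimensions; \v Cech cohomology groups in that case were computed in \cite{FKSZ}. Our construction does not depend on the dimension, see Remark \ref{rem:dim}.

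\subsection*{Outline}
Section \ref{sec:back} lists the standard facts that we use. Sections \ref{sec:limC} and \ref{sec:C} treat Cantor spaces. Sections \ref{sec:limS} and \ref{sec:S} treat \sier curves and can be read independently of the previous two.

\section{Background}\label{sec:back}

\subsection{The Morse boundary}
Let $X$ be a proper geodesic space with basepoint $o$. A geodesic or quasi-geodesic $\gamma$ is \emph{$N$-Morse}, for a function $N$ called a \emph{gauge}, if every $(\lambda,\epsilon)$-quasi-geodesic with endpoints on $\gamma$ stays within $N(\lambda,\epsilon)$ of $\gamma$. The \emph{Morse boundary} $\partial_MX$ is the set of Morse geodesic rays up to finite Hausdorff distance. Let $\mathcal R_N(X)$ be the space of $N$-Morse geodesic rays from $o$, with the compact-open topology. Then $\partial_MX$ carries the finest topology for which all the maps $\mathcal R_N(X)\to\partial_MX$ are continuous.

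\begin{enumerate}
\item[(M1)] A quasi-isometry $f$ of proper geodesic spaces induces a homeomorphism of Morse boundaries. It sends $[\gamma]$ to the class of the rays at finite Hausdorff distance from $f\circ\gamma$ \cite{Cor}.
\end{enumerate}

\subsection{Strata of a group}
The remaining facts are used only in Section \ref{sec:C}. Let $X$ be a Cayley graph of a finitely generated group $G$, and write $(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. Let $G^{(N)}$ be the set of elements joined to the identity $e$ by an $N$-Morse geodesic. This set is closed under inversion.

\begin{enumerate}
\item[(M2)] If two sides of a geodesic triangle with vertices in $X\cup\partial_MX$ are $N$-Morse, then the third is Morse with a gauge depending only on $N$ \cite[Lemma 2.3]{Cor}, \cite[Lemma 2.3]{CCM}.
\item[(M3)] Each $G^{(N)}$ is Gromov hyperbolic in the four-point sense. Its sequential boundary $\partial_NG$, called a \emph{stratum}, is compact and metrizable, and every unbounded sequence in $G^{(N)}$ subconverges to a point of it. For $N\le N'$ the map $\partial_NG\to\partial_{N'}G$ is an embedding, and $\partial_MG=\varinjlim\partial_NG$ \cite[Theorem A and Section 3]{CH}. The group acts on $\partial_MG$ by homeomorphisms, with $g\lim x_i=\lim gx_i$.
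\item[(M4)] Every compact subset of $\partial_MG$ lies in a stratum and is represented by rays with a common gauge. If $\partial_MG$ is non-empty, then it is compact exactly when $G$ is hyperbolic \cite[Section 4]{CD}.
\end{enumerate}

By (M3), the strata are closed subspaces of $\partial_MG$. Call a sequence of compact subsets \emph{cofinal} if every stratum lies in one of its terms. Then $\partial_MG$ is the direct limit of any increasing cofinal sequence.

\section{Limits of Cantor spaces}\label{sec:limC}

\begin{definition}[\cite{CCS}]
A Cantor space $C$ is \emph{entwined} in a Cantor space $D\supseteq C$ if its interior in $D$ is empty. An \emph{$\omega$-Cantor space} is a direct limit of Cantor spaces $C_1\subseteq C_2\subseteq\cdots$, each entwined in the next.
\end{definition}

Such a space is not compact, since one point from each $C_{i+1}\setminus C_i$ gives an infinite closed discrete set. Uniqueness comes from the following case of a theorem of Knaster and Reichbach \cite{KR}, which has a standard back-and-forth proof.

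\begin{lemma}\label{lem:KR}
If $C$ is entwined in $D$ and $C'$ in $D'$, then every homeomorphism $\phi\colon C\to C'$ extends to a homeomorphism $D\to D'$.
\end{lemma}

\begin{proof}
Call non-empty clopen sets $U\subseteq D$ and $U'\subseteq D'$ \emph{matched} if $\phi(U\cap C)=U'\cap C'$. Given such a pair, partition $U$ into non-empty clopen sets $U_1,\dots,U_m$. The sets $\phi(U_i\cap C)$ are compact and disjoint, so $U'$ has a partition into clopen sets $U_i'\supseteq\phi(U_i\cap C)$, some possibly empty. The non-empty open set $U'\setminus C'$ contains $m$ disjoint non-empty clopen sets. After moving the $i$th of them into $U_i'$, each pair $U_i,U_i'$ is matched.

Start from the pair $D,D'$ and subdivide alternately on the two sides. This gives successively finer matched partitions whose meshes tend to $0$ on both sides. They determine a homeomorphism $D\to D'$ taking each piece to its partner. It extends $\phi$, because for $x\in C$ the point $\phi(x)$ lies in the partner of every piece containing $x$.
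\end{proof}

\begin{theorem}\label{thm:uniqueC}
All $\omega$-Cantor spaces are homeomorphic.
\end{theorem}

\begin{proof}
Extend a homeomorphism $C_1\to C_1'$ one term at a time. The union of the extensions and its inverse are continuous on each term, hence on the limits.
\end{proof}

\section{$\omega$-Cantor boundaries}\label{sec:C}

We now prove Theorem \ref{thm:cantor}. The first lemma says that the translates of any two points accumulate on a whole stratum.

\begin{lemma}\label{lem:translates}
If $L\subseteq\partial_MG$ is compact, then so is the closure of $G^{(N)}L$. If $L$ has at least two points, this closure contains $\partial_NG$.
\end{lemma}

\begin{proof}
By (M4), $L\subseteq\partial_{N_1}G$ for some $N_1$. By (M2), $G^{(N)}G^{(N_1)}\subseteq G^{(N_2)}$ for some $N_2\geq N,N_1$. So $G^{(N)}L$ lies in $\partial_{N_2}G$, which is compact and closed.

Let $\xi=\lim g_i$ with $g_i\in G^{(N)}$. Passing to a subsequence, $g_i^{-1}$ converges to some $\eta\in\partial_NG$. Pick $a\in L\setminus\{\eta\}$ and write $a=\lim a_j$ with $a_j\in G^{(N_1)}$. Then $(g_i^{-1}|a_j)$ is bounded for large $i,j$. The identity
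\[
(g_i\,|\,g_ia_j)=|g_i|-(g_i^{-1}|\,a_j)
\]
gives $(g_i\,|\,g_ia)\to\infty$, and so $g_ia\to\xi$ in $\partial_{N_2}G$.
\end{proof}

Two applications of the lemma produce the Cantor spaces.

\begin{proposition}\label{prop:cantor}
Suppose that $\partial_MG$ is not compact, contains a Cantor space $C_0$, and has totally disconnected strata. Then every compact $K\subseteq\partial_MG$ is contained, with empty interior, in a Cantor space $C\subseteq\partial_MG$.
\end{proposition}

\begin{proof}
Let $K\subseteq\partial_NG$. Since $G^{(N)}K$ has compact closure, there are two distinct points $a,b$ outside it. As $G^{(N)}$ is closed under inversion, the set $A=G^{(N)}\{a,b\}$ misses $K$. By Lemma \ref{lem:translates}, $K\subseteq\overline A\subseteq\partial_{N'}G$ for some $N'$.

Let $C$ be the closure of $G^{(N')}C_0$. By Lemma \ref{lem:translates} it is compact and contains $\overline A$. It lies in a stratum, so it is metrizable and totally disconnected. It has no isolated points, being the closure of a union of Cantor spaces. Hence it is a Cantor space. Every point of $K$ is a limit of points of $A\subseteq C\setminus K$, so $K$ has empty interior in $C$.
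\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
If $G$ is hyperbolic, then $\partial_MG$ is its Gromov boundary. This is infinite and hence perfect, so it is a Cantor space, and $G$ is virtually free \cite[Theorem 8.1]{KB}.

Otherwise $\partial_MG$ is not compact, by (M4). Take a cofinal sequence $K_1,K_2,\dots$ of compact sets (Lemma \ref{lem:cofinal} below). Starting from the given Cantor space $C_0$, use Proposition \ref{prop:cantor} to choose a Cantor space $C_n$ containing $C_{n-1}\cup K_n$ with empty interior. The sequence $(C_n)$ is cofinal, and each term is entwined in the next.
\end{proof}

\subsection{Artin groups}
The inputs here are the same as in \cite{CCS}.

\begin{proof}[Proof of Corollary \ref{cor:raag}]
Let $G$ be the group of the graph $\Gamma$. If $\Gamma$ is empty or a join, then $G$ is trivial or a product of two infinite groups, and has no Morse rays. If $\Gamma$ is non-empty with no edges, then $G$ is free, and $\partial_MG$ is two points or a Cantor space.

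In the remaining case $G$ contains $\mathbb Z^2$, so it is not hyperbolic. It contains a stable free subgroup of rank two \cite{KMT}, whose boundary is a Cantor space in $\partial_MG$. Each $G^{(N)}$ embeds quasi-isometrically in a tree \cite[Theorem 5.1]{CH}, so the strata are totally disconnected. Finally, $G$ acts geometrically on a $\mathrm{CAT}(0)$ space, where a family of rays is uniformly Morse exactly when it is $D$-contracting for some integer $D$ \cite{CS}. This gives a cofinal sequence of compact sets. The last paragraph of the proof of Theorem \ref{thm:cantor} now applies.
\end{proof}

\subsection{Countable unions versus countable limits}
The next statement, and the idea of proving it by concatenating segments, are due to Abbott and Zbinden \cite[Theorem 1.1]{AZ}. We take segments of rapidly growing length, so that only two of them matter at a time.

We use a criterion from \cite[Theorems 3.1 and 3.2]{ADT}. For $0<\tau<\frac12$, a path $c$ is \emph{$\tau$-recurrent} if there is a function $m$ with the following property. Every path of length at most $C\,d(a,b)$ joining points $a,b$ of $c$ comes within $m(C)$ of a point $z$ of $c$, between $a$ and $b$, with $d(z,\{a,b\})\ge\tau\,d(a,b)$. A continuous quasi-geodesic that is $\tau$-recurrent for some $\tau$ is Morse. Conversely, a Morse quasi-geodesic is $\tau$-recurrent for every $\tau$, with $m$ depending only on $\tau$, the gauge and the quasi-geodesic constants.

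\begin{lemma}\label{lem:cofinal}
If $\partial_MG$ is $\sigma$-compact, then it has a cofinal sequence of compact sets.
\end{lemma}

\begin{proof}
We may assume that $\partial_MG$ is not compact. Every Morse quasi-geodesic ray $c$ lies within some integer distance $D$ of a Morse geodesic ray \cite[Section 2]{Cor}, whose gauge can be taken from a fixed countable set by (M4). Geodesics with endpoints on $c$ are Morse with a gauge depending only on that one and on $D$. So there are gauges $N_1\le N_2\le\cdots$ such that, for each such $c$, all geodesic subpaths of $c$ are $N_n$-Morse for a single $n$. Enlarge them so that $G^{(N_n)}$ contains the ball of radius $n$. It suffices to show that every $G^{(N)}$ lies in some $G^{(N_n)}$.

If not, choose $s_n\in G^{(N)}\setminus G^{(N_n)}$. Passing to a subsequence, $s_n\to x$ and $s_n^{-1}\to y$ in $\partial_NG$. Some $h\in G$ has $hx\ne y$. Otherwise $G$ would fix $x$, and (M2) for the triangles $(e,g,x)$ would give $G=G^{(N')}$ for some $N'$, making $\partial_MG$ compact. After discarding finitely many terms, $(s_i^{-1}|\,hs_j)$ is therefore bounded.

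Let $w_n$ be a geodesic word for $h$ followed by an $N$-Morse geodesic word for $s_n$. Pass to a subsequence so that $w_n$ is at least $100$ times as long as $w_1\cdots w_{n-1}$. By the bound on Gromov products, the paths labelled $w_nw_{n+1}$ are $(1,A)$-quasi-geodesics for a fixed $A$. They are uniformly Morse by (M2), hence $\frac13$-recurrent with a common function $m$.

Let $c$ be the ray labelled $w_1w_2\cdots$, and consider a subpath from $a$ to $b$ of length $\ell\ge100A$. After deleting an initial part, from $a$ to $a'$, of length at most $0.01\ell$, it lies in two consecutive words. So $d(a',b)\ge0.98\ell$ and $d(a,b)\ge0.97\ell$, and $c$ is a quasi-geodesic. Let $\beta$ join $a$ to $b$ and have length at most $C\,d(a,b)$. Adding the deleted part gives a path from $a'$ to $b$ of length at most $2C\,d(a',b)$. This comes within $m(2C)$ of a point $z$ between $a'$ and $b$ with $d(z,\{a',b\})\ge0.32\ell$, so that $d(z,\{a,b\})\ge\ell/4$. If it does so along the added part, then $d(a,z)\le\ell\le4m(2C)$. In either case $\beta$ comes within $4m(2C)$ of $z$.

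Subpaths shorter than $100A$ only affect the constant. So $c$ is $\frac14$-recurrent, hence Morse. But for every $n$ it has a geodesic subpath that is not $N_n$-Morse, a contradiction.
\end{proof}

\section{Limits of \sier curves}\label{sec:limS}

Let $D_1,D_2,\dots\subseteq\Sph$ be pairwise disjoint closed topological discs with dense union and with $\diam D_i\to0$. A \emph{\sier curve} is a space homeomorphic to such a set $\Sph\setminus\bigcup\Int D_i$. Its \emph{peripheral circles} are the $\partial D_i$. They are exactly its non-separating simple closed curves, so homeomorphisms preserve them.

\begin{definition}[\cite{CCS}]
A \sier curve $S$ is \emph{entwined} in a \sier curve $T\supseteq S$ if the peripheral circles of $S$ miss those of $T$. An \emph{$\omega$-\sier curve} is a direct limit of \sier curves $S_1\subseteq S_2\subseteq\cdots$, each entwined in the next.
\end{definition}

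The proof of Theorem \ref{thm:sier} needs only these definitions. For completeness we give the uniqueness argument of \cite[Section 5]{CCS} in condensed form. It uses two classical facts \cite{Why}. Every \sier curve embedded in $\Sph$ has the form above, and every homeomorphism between peripheral circles of two \sier curves extends to a homeomorphism of the curves.

\begin{theorem}
All $\omega$-\sier curves are homeomorphic.
\end{theorem}

\begin{proof}
Let $S$ be entwined in $T\subseteq\Sph$ and $S'$ in $T'\subseteq\Sph$. As in Theorem \ref{thm:uniqueC}, it suffices to extend a homeomorphism $\phi\colon S\to S'$ to a homeomorphism $T\to T'$. Number the discs $D_i$ of $S$ and $D_i'$ of $S'$ so that $\phi(\partial D_i)=\partial D_i'$. Each disc of $T$ lies in some $D_i$, and by entwining it lies in $\Int D_i$. So $T\cap D_i$ is a \sier curve with $\partial D_i$ peripheral, and likewise for $T'\cap D_i'$.

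Extend each $\phi|_{\partial D_i}$ to a homeomorphism $T\cap D_i\to T'\cap D_i'$. We get a bijection $\psi\colon T\to T'$ that is continuous on each of the closed sets $S$ and $T\cap D_i$. It remains to test continuity on sequences $x_n\to x$ with $x_n\in D_{i_n}$ and $i_n\to\infty$. Choose $y_n\in\partial D_{i_n}$. Then $y_n\to x$, so $x\in S$ and $\phi(y_n)\to\phi(x)$. As $\psi(x_n)$ is within $\diam D'_{i_n}$ of $\phi(y_n)$, also $\psi(x_n)\to\psi(x)$. By compactness, $\psi$ is a homeomorphism.
\end{proof}

\section{$\omega$-\sier boundaries}\label{sec:S}

In this section we prove Theorem \ref{thm:sier}.

\subsection{Setup and notation}
We use the ball model of $\HH$, with centre $o$ and metric $d$. The boundary $\Sph$ has the angular metric $\dS$, with open balls $B(p,r)$. The set $P\subseteq\Sph$ of parabolic points of $G$ is dense. Small cusp neighbourhoods lift to a $G$-invariant family of closed horoballs $H_p$, $p\in P$, that miss $o$ and are at distance at least $1$ from each other.

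For $t\ge0$, let $X_t$ be $\HH$ with all points at depth greater than $t$ in these horoballs removed. Give it the path metric $d_t$, and put $X=X_0$. The group $G$ acts properly and cocompactly on each $X_t$. Hence $\partial_MG=\partial_MX$, and the inclusion $X\to X_t$ is a quasi-isometry. A chord of a horoball of length $\ell$ can be replaced by a horocyclic arc of length $2\sinh(\ell/2)$. This function of $\ell$ is superadditive, so on $X_t$ we have
\begin{equation}\label{eq:metric}
d\le d_t\le2\sinh(d/2).
\end{equation}

Let $K_t$ be the set of $\xi\in\Sph$ such that the hyperbolic ray $[o,\xi)$ lies in $X_t$, and put $r_p=e^{-d(o,H_p)}<1$. The horoball $H_p$ is the Euclidean ball with centre $p/(1+r_p)$ and radius $r_p/(1+r_p)$. Seen from $o$ it has angular radius $\arcsin r_p$, and shrinking it by depth $t$ replaces $r_p$ by $e^{-t}r_p$. Thus
\begin{equation}\label{eq:shadow}
K_t=\Sph\setminus\bigcup_{p\in P}B\bigl(p,\arcsin(e^{-t}r_p)\bigr).
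\end{equation}
For $p\ne q$, the centres of $H_p$ and $H_q$ are further apart than the sum of the radii. On squaring, this becomes $|p-q|^2>4r_pr_q$. Hence
\begin{equation}\label{eq:sep}
\dS(p,q)\ge2\sqrt{r_pr_q}.
\end{equation}

\subsection{Morse rays and hyperbolic rays}
We first identify $\partial_MX$ with $\varinjlim K_t$; compare \cite[Proposition 6.4]{CCS}. One direction is the classical proof of the Morse lemma in $\HH$.

\begin{lemma}\label{lem:hyp-to-Morse}
The hyperbolic rays contained in $X_t$ are Morse geodesics of $X_t$ with a common gauge.
\end{lemma}

\begin{proof}
Such a ray $\alpha$ is a $d_t$-geodesic, since $d\le d_t$. Let $\beta$ be a quasi-geodesic of $X_t$ with endpoints on $\alpha$. By \cite[Lemma III.H.1.11]{BH} we may assume that $\beta$ is continuous and that a subpath with endpoints $x,y$ has length at most $A\,d_t(x,y)+A$, where $A\ge1$ depends only on the quasi-geodesic constants.

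Define $R$ by $\cosh R=2A$. Outside the hyperbolic $R$-neighbourhood of $\alpha$, nearest-point projection to $\alpha$ divides lengths by at least $2A$. So if an excursion of $\beta$ from this neighbourhood has length $\ell$ and endpoints $x,y$, then \eqref{eq:metric} gives
\[
\ell\le A\,d_t(x,y)+A\le A\Bigl(4\sinh\frac R2+\frac{\ell}{2A}\Bigr)+A .
\]
This bounds $\ell$, and hence the $d_t$-distance from any point of $\beta$ to $\alpha$, in terms of $A$.
\end{proof}

The other direction comes from the shape of geodesics in $X$.

\begin{lemma}\label{lem:Morse-to-hyp}
An $N$-Morse geodesic ray $\gamma$ of $X$ is a quasi-geodesic of $\HH$, with constants depending only on $N$.
\end{lemma}

\begin{proof}
Nearest-point projection to $H_p$ strictly shortens every path in $X$ that leaves $\partial H_p$. So $\partial H_p$ is a convex Euclidean plane in $X$, and $\gamma$ meets it in a connected piece of a straight line. Suppose that this piece contains a segment of length $\ell$, and draw in the plane a right isosceles triangle with the segment as hypotenuse. Its legs form a $(2,0)$-quasi-geodesic. Its apex is at distance $\ell/2$ from the segment, and at least $\ell-\ell/\sqrt2>\ell/4$ from the rest of $\gamma$. Hence $\ell\le L:=4N(2,0)$.

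Thus $\gamma$ consists of hyperbolic geodesic pieces and of horocyclic arcs of length at most $L$, and each arc is followed by a geodesic piece of length at least $1$. So every subpath of length $L+2$ contains a hyperbolic segment of length $1$. Moreover $\gamma$ has no corners: by \eqref{eq:metric}, $d_0/d\to1$ as $d\to0$, so a corner could be cut.

Fix $s_0$ and let $u(s)=\cosh d(\gamma(s_0),\gamma(s))$ for $s\ge s_0$. This function is $C^1$, with $u(s_0)=1$ and $u'(s_0)=0$. On geodesic pieces $u''=u$. On horocyclic arcs $u''>0$, as one sees from the formula $\cosh d(x,y)=1+|x-y|^2/(2x_3y_3)$ in the upper half-space, with $y$ moving horizontally. Therefore $u'\ge0$ everywhere, and across a hyperbolic segment of length $1$ the function $u$ grows by a factor of at least $\cosh1$. Since $\log\cosh d\le d$, we get
\[
\Bigl\lfloor\frac{s-s_0}{L+2}\Bigr\rfloor\log\cosh1\;\le\;d(\gamma(s_0),\gamma(s))\;\le\;s-s_0.\qedhere
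\]
\end{proof}

\begin{proposition}\label{prop:limit}
The Morse boundary $\partial_MX$ is homeomorphic to $\varinjlim K_t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:Morse-to-hyp} and the Morse lemma in $\HH$, each $\gamma\in\mathcal R_N(X)$ is within Hausdorff distance $t=t(N)$ of a hyperbolic ray $[o,\xi)$. As $\gamma\subseteq X$, we have $\xi\in K_t$. As $t$ is uniform, $\xi$ depends continuously on $\gamma\in\mathcal R_N(X)$. By \eqref{eq:metric}, two Morse rays give the same $\xi$ exactly when they are equivalent in $X$. So $\Psi[\gamma]=\xi$ defines a continuous injection $\partial_MX\to\varinjlim K_t$.

By Lemma \ref{lem:hyp-to-Morse}, $\xi\mapsto[o,\xi)$ maps $K_t$ continuously into some $\mathcal R_N(X_t)$. By (M1) this gives a continuous map $\Phi_t\colon K_t\to\partial_MX_t\cong\partial_MX$. The rays representing $\Phi_t(\xi)$ are at finite Hausdorff distance from $[o,\xi)$, so $\Psi\Phi_t(\xi)=\xi$. Thus $\Psi$ is onto, and its inverse is continuous on every $K_t$.
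\end{proof}

\subsection{\sier curves between the strata}
The following proposition, proved in the next subsection, encloses balls of many sizes in disjoint discs. Balls of different sizes may overlap in any way.

\begin{proposition}\label{prop:inflate}
Let $0<\varepsilon\le1$ and $\rho_k=\varepsilon4^{-k}$. For each $k\ge1$, let $P_k\subseteq\Sph$ be a set whose points are at distance at least $14\rho_k$ from each other. Then there are a homeomorphism $f$ of $\Sph$ and a family $\mathcal D$ of pairwise disjoint closed round discs such that:
\begin{enumerate}
\item each ball $B(p,\rho_k)$ with $p\in P_k$ lies in $f(D)$ for some $D\in\mathcal D$;
\item each $f(D)$ with $D\in\mathcal D$ lies in $B(p,5\rho_k)$ for some $k$ and some $p\in P_k$.
\end{enumerate}
\end{proposition}

\begin{cor}\label{cor:sandwich}
For every $t\ge0$ there is a \sier curve $S$ with $K_t\subseteq S\subseteq K_{t+4}$ whose peripheral circles miss $K_t$.
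\end{cor}

\begin{proof}
Take $\varepsilon=e^{-t}/7$ and $P_k=\{p\in P:4^{-k}\le r_p<4^{1-k}\}$. By \eqref{eq:sep}, the points of $P_k$ are at least $2\cdot4^{-k}\ge14\rho_k$ apart, so Proposition \ref{prop:inflate} applies. The discs $f(D)$ are pairwise disjoint. Their union contains $P$ and so is dense; as $\Sph$ is connected, there are infinitely many. Their diameters tend to $0$, since this holds for disjoint round discs and $f$ is uniformly continuous. So $S=\Sph\setminus\bigcup_{D\in\mathcal D}\Int f(D)$ is a \sier curve.

Since $x\le\arcsin x\le\pi x/2$ on $[0,1]$ and $2\pi e^{-4}<1/7$, every $p\in P_k$ satisfies
\[
\arcsin(e^{-t-4}r_p)\le\rho_k\qquad\text{and}\qquad5\rho_k\le\arcsin(e^{-t}r_p).
\]
In view of \eqref{eq:shadow}, the first inequality and property (1) give $S\subseteq K_{t+4}$. The second inequality and property (2) show that the closed discs $f(D)$ miss $K_t$.
\end{proof}

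\begin{proof}[Proof of Theorem \ref{thm:sier}]
Let $S_j$ be the curve given by Corollary \ref{cor:sandwich} for $t=4j$. Then $S_j\subseteq K_{4j+4}\subseteq S_{j+1}$, and the peripheral circles of $S_{j+1}$ miss $K_{4j+4}$. So $S_j$ is entwined in $S_{j+1}$, and $\varinjlim S_j=\varinjlim K_t$. By Proposition \ref{prop:limit}, this limit is $\partial_MG$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inflate}}
Building a homeomorphism as a rapidly converging composition is a classical device in geometric topology, see \cite{Dav}. Treating well-separated obstacles one scale at a time is familiar from the study of bounded geodesics \cite{Dan}, and is also done in \cite{MS,CCS}.

\begin{proof}
Start with $f_0=\mathrm{id}$ and $\mathcal D$ empty. At the start of stage $k\ge1$ we have a homeomorphism $f_{k-1}$ and a finite family $\mathcal D$ of disjoint closed round discs.

\emph{Choosing discs.} Take the finitely many points $p\in P_k$ in turn. Finitely many circles cannot cover an open set, so there is $q_p\in B(p,\rho_k)$ such that $f_{k-1}^{-1}(q_p)$ is on the boundary of no disc of $\mathcal D$. If this point lies in a disc of $\mathcal D$, call that disc $D_p$. Otherwise add to $\mathcal D$ a round disc $D_p$ centred at the point, so small that it misses the other discs and $f_{k-1}(D_p)\subseteq B(p,\rho_k)$. In both cases there is $0<\eta_p<\rho_k$ with $B(q_p,\eta_p)\subseteq f_{k-1}(D_p)$.

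\emph{Inflating.} The balls $B(q_p,6\rho_k)$, $p\in P_k$, are disjoint and have radius less than $\pi/2$. Let $g_k$ be the identity outside them. Inside each one, use polar coordinates about $q_p$, and let $g_k$ keep the angle and change the radius by the piecewise linear map with
\[
0\mapsto0,\qquad\eta_p\mapsto3\rho_k,\qquad6\rho_k\mapsto6\rho_k .
\]
Then $g_k$ is a homeomorphism that moves points by at most $3\rho_k$. Its inverse is $2$-Lipschitz, since it has radial slope less than $2$ and takes circles about $q_p$ to smaller circles. Set $f_k=g_k\circ f_{k-1}$. For $p\in P_k$ we have
\begin{equation}\label{eq:cover}
B(p,2\rho_k)\subseteq B(q_p,3\rho_k)\subseteq f_k(D_p).
\end{equation}

\emph{The limit.} Since $\sum_{j>k}3\rho_j=\rho_k$, the maps $f_k$ converge uniformly to a continuous map $f$, and
\begin{equation}\label{eq:tail}
\dS(f(x),f_k(x))\le\rho_k\qquad\text{for all $x\in\Sph$ and $k\ge0$.}
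\end{equation}
The image of $f$ is compact and dense, so $f$ is onto. If $x\ne y$, then
\[
\dS(f(x),f(y))\ge\dS(f_k(x),f_k(y))-2\rho_k\ge2^{-k}\dS(x,y)-2\varepsilon4^{-k},
\]
which is positive for large $k$. So $f$ is a homeomorphism.

Let $\mathcal D$ now consist of all the discs added at any stage. If $p\in P_k$ and $f(x)\in B(p,\rho_k)$, then $f_k(x)\in B(p,2\rho_k)$ by \eqref{eq:tail}, so $x\in D_p$ by \eqref{eq:cover}. This proves (1). If $D$ was added at stage $k$ for the point $p$, then $f_{k-1}(D)\subseteq B(p,\rho_k)$. By \eqref{eq:tail}, $f(D)\subseteq B(p,\rho_k+\rho_{k-1})=B(p,5\rho_k)$. This proves (2).
\end{proof}

\begin{remark}\label{rem:dim}
This section applies unchanged to cusped hyperbolic $n$-manifolds of finite volume for every $n\ge3$, with balls and spheres in $\mathbb S^{n-1}$ in place of discs and circles. It shows that their Morse boundaries are direct limits of $(n-2)$-dimensional \sier spaces, each missing the peripheral spheres of the next, and each the image of a round one under a homeomorphism of $\mathbb S^{n-1}$. We do not address the uniqueness of such limits for $n>3$.
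\end{remark}

\end{document}
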